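\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}

\title{Zeros and two-jets of conformal fields via parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derdzinski described the essential and nonessential components of the zero set of a conformal vector field, in any metric signature, and studied the $2$-jet of the field along them. We give a short, self-contained proof of his results. The Gauss lemma yields a formula for the field in normal coordinates, from which its zeros can be read off. The rest is linear algebra of one skew-adjoint endomorphism, which is parallel along the zero set. In each component, the $2$-jet has a single conformal type at all nonessential points, and a single type at all essential points where Derdzinski's $1$-form is nonzero. The latter type never extends to the zeros of the $1$-form, which corrects one clause of the original statement.
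\end{abstract}

\section{Introduction}\label{in}

Let $(M,g)$ be a pseudo-Riemannian manifold of dimension $n\ge3$, and let $v$ be a \emph{conformal} vector field on it. Thus, for some function $\lambda$ and some skew-adjoint $A:TM\to TM$,
\begin{equation}\label{cf}
\pounds_vg=2\lambda g,\qquad\text{or, equivalently,}\qquad B:=\nabla v=A+\lambda\,\mathrm{Id}.
\end{equation}
We write $Z$ for the zero set of $v$. A zero is \emph{nonessential} if, near it, $v$ is a Killing field of some metric conformal to $g$. The other zeros are \emph{essential}. Throughout, $N$ is a connected component of $Z$, and $\Sigma$ is the set of essential zeros in $N$.

Derdzinski \cite{D2} showed that the characteristic polynomial of $B$ is constant on $N$, that $\Sigma$ is null and totally geodesic, and that $N\sm\Sigma$ is totally umbilical. He also found a natural $1$-form $\xi$ on $\Sigma$. His results on these matters are Theorems~\ref{charp} and~\ref{str} and Proposition~\ref{xi} below.

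The main result of \cite{D2} is local constancy of the conformal type of the $2$-jet of $v$ along $N\sm\Sigma$ and, where $\xi\ne0$, along $\Sigma$. Theorem~\ref{main} gives somewhat more. Each of the possibly disconnected sets $N\sm\Sigma$ and $\{x\in\Sigma:\xi_x\ne0\}$, if nonempty, is an entire equivalence class in $N$, both for $1$-jets and for $2$-jets.

One clause of \cite{D2} is false as written. Its abstract requires $\xi$ to be nonzero, but its Sections 1, 7 and 10 claim constancy on every component of $\Sigma$ on which $\xi$ is \emph{not identically} zero. By Theorem~\ref{main}, constancy holds on such a component precisely when $\xi$ has no zeros there, and Example~\ref{ex} shows that zeros do occur.

The proofs in \cite{D2}, the only ones known to us, rest on the description of $Z$ near an essential zero. That description is the main theorem of \cite{D1}, where it is obtained from the Morse--Bott lemma and an analysis of limit directions. Further lemmas of \cite{D1}, and separate arguments for ranks, signatures and jets, are then needed. We use no result of either paper. Section~\ref{zs} derives the theorem of \cite{D1} from the explicit formula (\ref{nf}). The first step of that derivation replaces by an exact identity the Taylor expansions which Belgun, Moroianu and Ornea \cite{BMO} used in the Riemannian case. All the constancy statements then come from Lemma~\ref{par}, according to which a certain endomorphism $K$ is parallel along $Z$.

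Neither $K$ nor the connection is new. The latter is the tractor connection \cite{BEG}. Along $Z$, the former is the adjoint tractor of $v$, and Lemma~\ref{par} is a special case of the equation for infinitesimal automorphisms, cf.\ \cite{Cap} and \cite[Appendix A]{CG}. Sorting points by the position of the canonical null line relative to a parallel tractor is the method of \v Cap, Gover and Hammerl \cite{CGH}, whose tractors are parallel on all of $M$. Zeros of conformal fields were also studied through the Cartan connection in \cite{F,FM} and, when $B$ vanishes at the zero, in \cite{CM}. None of this theory is assumed here.

\section{Preliminaries}\label{pr}

Everything is of class $C^\infty$. Submanifolds are embedded and may be disconnected, but have a single dimension. The \emph{sign pattern} of a symmetric bilinear form lists the numbers of positive, negative and zero entries in a diagonalization. The Schouten tensor
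$P=(n-2)^{-1}[\mathrm{Ric}-\mathrm{Scal}\cdot g/(2n-2)]$
will also be viewed as an endomorphism of $TM$.

For $\hat g=e^{2\tau}g$ one has the standard formulae
\begin{equation}\label{ch}
\begin{aligned}
\hat\nabla_uw&=\nabla_uw+d\tau(u)w+d\tau(w)u-g(u,w)\nabla\tau,\\
\hat P&=P-\nabla d\tau+d\tau\otimes d\tau-\tfrac12\,g(\nabla\tau,\nabla\tau)\,g.
\end{aligned}
\end{equation}
By the first one, totally umbilical submanifolds and null totally geodesic submanifolds are the same for $\hat g$ as for $g$. Also, $\hat\lambda=\lambda+d\tau(v)$, so that
\begin{equation}\label{dl}
\hat B=B,\qquad\hat\lambda=\lambda,\qquad d\hat\lambda=d\lambda+d\tau\circ B\qquad\text{at points of }Z.
\end{equation}
Applying (\ref{ch}) to the pullbacks of $g$ under the flow of $v$ and differentiating, one finds $\pounds_v\nabla$ and $\pounds_vP$. The results are the familiar identities
\begin{align}
(\nabla_uA)w&=d\lambda(w)u-g(u,w)\nabla\lambda&&\text{at points of }Z,\label{dA}\\
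(\nabla d\lambda)(u,w)&=-(\nabla_vP)(u,w)-P(Bu,w)-P(u,Bw)&&\text{on }M.\label{ddl}
\end{align}

Given $x\in M$ and a geodesic $\gamma(t)=\exp_xtw$, $0\le t\le1$, we define functions $p,s$ of $t$ by
\begin{equation}\label{ps}
p=P(\dot\gamma,\dot\gamma),\qquad\ddot s=-ps,\qquad s(0)=0,\qquad\dot s(0)=1.
\end{equation}
As $w\to0$, we have $p\to0$ uniformly, and so $s(1)\to1$. In particular, $s(1)\ne0$ for small $w$.

\section{The field $v$ near a zero}\label{zs}

For $x\in Z$, let $C_x\subset T_xM$ be the null cone, and put $H_x=\Ker B_x\cap\Ker d\lambda_x$. We include the usual linearization proof of the following criterion, cf.\ \cite{Capocci,F}, phrased in terms of the conformal geodesics of \cite{FS}.

\begin{theorem}[Beig; see Capocci \cite{Capocci}]\label{beig}
A zero $x$ is nonessential if and only if
\begin{equation}\label{ne}
\lambda(x)=0\quad\text{and}\quad\nabla\lambda_x\in\im B_x.
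\end{equation}
When $\lambda(x)=0$, the second condition means that $H_x=\Ker B_x$.
\end{theorem}

\begin{proof}
If $\lambda(x)=0$, then $B_x$ is skew-adjoint and $\im B_x=(\Ker B_x)^\perp$, which gives the last clause. By (\ref{dl}), condition (\ref{ne}) therefore holds if and only if some conformal change makes both $\lambda(x)$ and $d\lambda_x$ zero. Hence it is necessary.

Conversely, assume that $\lambda(x)=0$ and $d\lambda_x=0$. Consider the following system for a curve $\gamma$ and a $1$-form $\beta$ along it:
\[
\nabla_{\dot\gamma}\dot\gamma=g(\dot\gamma,\dot\gamma)\beta^\sharp-2\beta(\dot\gamma)\dot\gamma,\qquad
\nabla_{\dot\gamma}\beta=P(\dot\gamma,\cdot)+\beta(\dot\gamma)\beta-\tfrac12\beta(\beta^\sharp)\,g(\dot\gamma,\cdot).
\]
By (\ref{ch}), it is invariant under $(g,\beta)\mapsto(e^{2\tau}g,\beta-d\tau)$. Let $\gamma_w$ be the curve with initial data $(\gamma,\dot\gamma,\beta)=(x,w,0)$. Since $\gamma_{tw}(1)=\gamma_w(t)$, the map $\Psi(w)=\gamma_w(1)$ has $d\Psi_0=\mathrm{Id}$, and so defines a chart. The flow $F_t$ of $v$ satisfies $F_t^*g=e^{2\tau_t}g$, where $\tau_t=\int_0^t\lambda\circ F_r\,dr$ has zero differential at $x$. Consequently, $F_t\circ\Psi=\Psi\circ(dF_t)_x$. In our chart $v$ is thus the linear field $w\mapsto B_xw$, which is traceless and so preserves Lebesgue measure. For the metric conformal to $g$ having this measure as its volume element, $v$ is divergence-free, and hence Killing.
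\end{proof}

\begin{remark}[Kobayashi \cite{K}]\label{kob}
The flow of a Killing field commutes with the exponential map at each of its zeros. Near a nonessential zero $y$, the set $Z$ is therefore a submanifold with tangent space $\Ker B_y$ at $y$, totally geodesic for a metric conformal to $g$, and made up of nonessential zeros.
\end{remark}

We now fix any $x\in Z$ and use $\exp_x$ to identify a neighborhood of $x$ with a star-shaped neighborhood of $0$ in $T_xM$. Vector fields, including $g$-gradients, become $T_xM$-valued functions. Set
\[
q(w)=g_x(w,w),\qquad a(w)=\int_0^1\lambda(tw)\,dt,\qquad b(w)=\int_0^1(\nabla a)(tw)\,dt,
\]
so that $a(0)=\lambda(x)$, $\,2\,da_0=d\lambda_x$ and $2b(0)=\nabla\lambda_x$.

\begin{lemma}\label{normal}
One has $dq(v)=2aq$ and
\begin{equation}\label{nf}
v(w)=B_xw+2[a(w)-a(0)]\,w-q(w)\,b(w).
\end{equation}
In particular, $v(w)=B_xw+d\lambda_x(w)w-\frac12q(w)\nabla\lambda_x+O(|w|^3)$.
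\end{lemma}

\begin{proof}
The Gauss lemma states that $\nabla q=2e$, for the radial field $e(w)=w$. Along the geodesic $\gamma(t)=tw$, the derivative of $g(v,\dot\gamma)$ is $\lambda(tw)q(w)$, by (\ref{cf}). Integration gives $g(v,e)=aq$, that is, $dq(v)=2aq$. Therefore
\[
2[v,e]=\pounds_v\nabla q=-2\lambda\nabla q+\nabla(2aq)=4(a-\lambda)e+2q\nabla a.
\]
Differentiating $t\,a(tw)=\int_0^t\lambda(rw)\,dr$, we also get $\lambda-a=da(e)$. Hence
\[
\frac{d}{dt}\,\frac{v(tw)}{t}=\frac{[e,v](tw)}{t^2}=2\Big(\frac{d}{dt}\,a(tw)\Big)w-q(w)(\nabla a)(tw).
\]
As $v(tw)/t\to B_xw$ when $t\to0$, integrating over $(0,1]$ yields (\ref{nf}).
\end{proof}

\begin{theorem}[Derdzinski \cite{D1}]\label{cone}
If $x$ is an essential zero and $w\in T_xM$ is sufficiently small, then $\exp_xw\in Z$ if and only if $w\in C_x\cap H_x$.
\end{theorem}

\begin{proof}
Let $w\ne0$ be a small zero of $v$, and suppose that $q(w)\ne0$. Then $a(w)=0$, as $dq(v)=2aq$. If $\lambda(x)\ne0$, this is impossible for small $w$. If $\lambda(x)=0$, formula (\ref{nf}) gives $b(w)\in\im B_x$. This too is impossible for small $w$, since $b(0)\notin\im B_x$ by Theorem~\ref{beig}. Thus $q(w)=0$. Now (\ref{nf}) makes $w$ an eigenvector of $B_x$ for the small eigenvalue $2[a(0)-a(w)]$. The spectrum of $B_x$ being finite, $B_xw=0$.

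It remains to decide which small nonzero $w\in C_x\cap\Ker B_x$ are zeros. Along $\gamma(t)=tw$, formula (\ref{nf}) reads
\[
v=f\dot\gamma,\qquad\text{where}\quad f(t)=2\int_0^t[\lambda(rw)-\lambda(x)]\,dr.
\]
Here $f(0)=\dot f(0)=0$ and $\ddot f=2\,d\lambda(\dot\gamma)$. Since $B\dot\gamma=\dot f\dot\gamma$, identity (\ref{ddl}) gives $\dddot f=-2\dot pf-4p\dot f$. For $s$ as in (\ref{ps}), the function $d\lambda_x(w)s^2$ solves the same initial value problem. Hence $f(1)=d\lambda_x(w)s(1)^2$, and so $v(w)=0$ if and only if $d\lambda_x(w)=0$.
\end{proof}

By Remark~\ref{kob} and Theorem~\ref{cone}, each component $N$ is open in $Z$, and any two of its points are joined by a piecewise smooth curve in $N$. It is also closed in $M$.

\section{A parallel endomorphism and its characteristic polynomial}\label{cp}

Let $\T=\R X\oplus TM\oplus\R Y$ be the sum of $TM$ and two trivial line bundles, spanned by sections $X$ and $Y$. We extend $g$ to a fibre metric $\ip{\,}{}$ in $\T$ by declaring $X,Y$ null and orthogonal to $TM$, with $\ip XY=1$. The formulae
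\begin{equation}\label{D}
D_uX=u,\qquad D_uw=\nabla_uw-P(u,w)X-g(u,w)Y,\qquad D_uY=Pu,
\end{equation}
for vector fields $u,w$, define a metric connection in $\T$, while
\begin{equation}\label{K}
KX=-\lambda X,\qquad Kw=Aw-d\lambda(w)X,\qquad KY=\lambda Y+\nabla\lambda
\end{equation}
define a skew-adjoint endomorphism of $\T$.

\begin{lemma}\label{par}
The endomorphism $K$ is $D$-parallel along every smooth curve in $Z$.
\end{lemma}

\begin{proof}
The velocity $u$ of such a curve has $Bu=0$. From (\ref{D}) and (\ref{K}),
\[
(D_uK)X=-Bu=0,\qquad(D_uK)Y=\nabla_u\nabla\lambda+(\lambda-A)Pu.
\]
The inner product of the last vector with any $w\in TM$ is $(\nabla d\lambda)(u,w)+P(u,Bw)$, which is zero by (\ref{ddl}). Being skew-adjoint and annihilating $X$ and $Y$, the operator $D_uK$ takes values in $TM$. Finally, the $TM$ component of $(D_uK)w$ is $(\nabla_uA)w-d\lambda(w)u+g(u,w)\nabla\lambda$, which is zero by (\ref{dA}).
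\end{proof}

\begin{theorem}[Derdzinski {\cite[Section 4]{D2}}]\label{charp}
Both $\lambda$ and the characteristic polynomial of $\nabla v$ are constant on $N$.
\end{theorem}

\begin{proof}
By (\ref{K}), $\det(t-K)=(t^2-\lambda^2)\det(t-A)$. Lemma~\ref{par} shows that this polynomial is the same at all points of $N$. Its root $\lambda$ is continuous on $N$, and hence constant. So is, therefore, $\det(t-A)$, and with it $\det(t-B)$.
\end{proof}

\section{The structure of a component of $Z$}\label{en}

By Section~\ref{cp}, parallel transport along curves in $N$ preserves the spaces $E_x=\Ker(K_x+\lambda)\subset\T_x$. The sign pattern $(k_+,k_-,k_0)$ of $E_x$ is thus independent of $x\in N$.

\begin{lemma}\label{E}
Let $x\in N$.
\begin{enumerate}
\item[\rm(a)] If $x$ is essential, then $X\perp E_x=\R X\oplus H_x$, and $H_x$ has sign pattern $(k_+,k_-,k_0-1)$.
\item[\rm(b)] If $x$ is nonessential, then $X\in E_x\sm E_x^\perp$, and $H_x=\Ker B_x$ has sign pattern $(k_+-1,k_--1,k_0)$.
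\end{enumerate}
\end{lemma}

\begin{proof}
For $\mu,\nu\in\R$ and $w\in T_xM$,
\begin{equation}\label{Kl}
(K+\lambda)(\mu X+w+\nu Y)=-d\lambda(w)X+(Bw+\nu\nabla\lambda)+2\lambda\nu Y.
\end{equation}
Taking $\nu=0$, we see that $E_x\cap X^\perp=\R X\oplus H_x$. An element of $E_x$ with $\nu=1$ exists if and only if (\ref{ne}) holds, because $\lambda=0$ and $\nabla\lambda=-Bw$ imply $d\lambda(w)=-g(Aw,w)=0$. By Theorem~\ref{beig}, this proves (a) and all of (b) but the sign pattern. In case (b), such an element spans with $X$ a plane of sign pattern $(1,1,0)$. The orthogonal complement of this plane in $E_x$ is a complement of $\R X$ in $\R X\oplus H_x$, and so is isometric to $H_x$.
\end{proof}

A point of $Z$ is \emph{singular} if $Z$ is not a submanifold in any neighborhood of it.

\begin{theorem}[Derdzinski {\cite[Section 5]{D2}}]\label{str}
Let $\Sigma$ be the set of essential zeros in a component $N$ of $Z$.
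\begin{enumerate}
\item[\rm(i)] If nonempty, $N\sm\Sigma$ is a totally umbilical submanifold, open in $N$, with tangent spaces $\Ker B_y$. The sign pattern of $g$ on these spaces is constant, and so is its rank $r$.
\item[\rm(ii)] For $x\in\Sigma$ and any sufficiently small star-shaped neighborhood $U$ of $0$ in $T_xM$,
\[
N\cap\exp_xU=\exp_x(C_x\cap H_x\cap U),\qquad\Sigma\cap\exp_xU=\exp_x(H_x\cap H_x^\perp\cap U).
\]
\item[\rm(iii)] If nonempty, $\Sigma$ is a null totally geodesic submanifold, closed in $M$, with tangent spaces $H_x\cap H_x^\perp$.
\item[\rm(iv)] For any $x\in\Sigma$, the metric is semidefinite on $H_x$ if and only if $\Sigma=N$. If $\Sigma\ne N$, then $N\sm\Sigma$ is dense in $N$, and $\Sigma$ is the set of singular points of $N$.
\item[\rm(v)] If $x\in\Sigma$ and $y\in N\sm\Sigma$, then $\dim(N\sm\Sigma)-\dim\Sigma=r+1$ and $\rank B_y=\rank B_x+2$.
\end{enumerate}
\end{theorem}

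\begin{proof}
Remark~\ref{kob} and Lemma~\ref{E}(b) give (i), with $\dim(N\sm\Sigma)=r+k_0$.

The first equality in (ii) is Theorem~\ref{cone}. For the second, take $w\in C_x\cap H_x\cap U$ and a parallel section $z$ of $E$ along the null geodesic $\gamma(t)=\exp_xtw$ in $N$. By (\ref{D}), $D_{\dot\gamma}X=\dot\gamma$ and $D_{\dot\gamma}\dot\gamma=-pX$. Thus $h=\ip Xz$ satisfies $\ddot h=-ph$, with $h(0)=0$ and $\dot h(0)=\ip w{z(0)}$, so that
\[
h(1)=s(1)\ip w{z(0)},\qquad s(1)\ne0.
\]
By Lemma~\ref{E}, $\gamma(1)$ is essential if and only if $h(1)=0$ for all such $z$. This means that $w\perp E_x$, that is, $w\in H_x^\perp$, proving (ii).

Near each of its points $x$, the set $\Sigma$ is therefore the $\exp_x$-image of the null subspace $H_x\cap H_x^\perp$, whose dimension is $k_0-1$ by Lemma~\ref{E}(a). Hence $\Sigma$ is a null submanifold, and its second fundamental form vanishes at each $x$. It is closed by (i), and (iii) follows.

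Let $x\in\Sigma$. If $\Sigma\ne N$, Lemma~\ref{E}(b) gives $k_\pm\ge1$, and so $H_x$ is not semidefinite. Conversely, suppose that $H_x$ is not semidefinite. The cone $C_x\cap H_x$ then contains some $w\notin H_x^\perp$, along with all $w'+tw$ for $w'\in H_x\cap H_x^\perp$ and $t\in\R$. By (ii), nonessential zeros are dense in $N$ near $x$. Moreover, this cone spans $H_x$ without being equal to it, while a cone which is a submanifold near its vertex must be a vector subspace. Thus $x$ is singular. Together with (i), this proves (iv).

In (v), the two dimensions are $r+k_0$ and $k_0-1$. As $\lambda(x)=\lambda(y)=0$, Theorem~\ref{beig} and Lemma~\ref{E} give $\dim\Ker B_x=\dim H_x+1=k_++k_-+k_0=\dim\Ker B_y+2$.
\end{proof}

\section{The $1$-form $\xi$ and other induced structures}\label{is}

Suppose that $\Sigma$ is nonempty. It inherits a connection from $\nabla$, whose projective class is conformally invariant by (\ref{ch}). Following \cite{D2}, up to a constant factor, we define a $1$-form $\xi$ on $\Sigma$. If $\lambda\ne0$ on $N$, we set $\xi=0$. If $\lambda=0$ on $N$ and $x\in\Sigma$, Theorem~\ref{beig} provides $u\in\Ker B_x$ with $d\lambda(u)=1$, and we set
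\[
\xi_x=g(u,\cdot)\quad\text{on }T_x\Sigma.
\]
The choice of $u$ is immaterial, since $T_x\Sigma\perp H_x$. By (\ref{dl}), passing to $e^{2\tau}g$ multiplies $\xi$ by $e^{2\tau}$.

When $\lambda=0$ on $N$, the null spaces $R=E\cap E^\perp=\Ker K\cap\im K$ carry the bilinear form
\[
\omega(Kc,z)=\ip cz,\qquad Kc,\,z\in R.
\]
It is well defined, as $z\perp\Ker K$, and skew-symmetric, as $\ip c{Kc}=0$. By Lemma~\ref{par}, parallel transport along curves in $N$ preserves $R$ and $\omega$, which are therefore smooth over $\Sigma$. At $x\in\Sigma$ we have $Ku=-X$, for $u$ as above, and so
\begin{equation}\label{om}
R_x=\R X\oplus T_x\Sigma,\qquad\xi(w)=\omega(w,X)\quad\text{for }w\in T_x\Sigma.
\end{equation}

The next proposition contains the one in \cite[Section 6]{D2}, where the Killing equation is obtained only modulo $\xi$, and only on the set where $\xi\ne0$.

\begin{proposition}\label{xi}\leavevmode
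\begin{enumerate}
\item[\rm(i)] $\nabla\xi$ is skew-symmetric. Thus, $\xi(\dot\gamma)$ is constant along each geodesic $\gamma$ of $\Sigma$.
\item[\rm(ii)] If $\xi_x=0$ at all points $x$ of a nonempty hypersurface $\Delta\subset\Sigma$, then $\xi=0$ on all of $\Sigma$.
\item[\rm(iii)] The nullspace distribution of $g$ on $N\sm\Sigma$ is integrable, with null totally geodesic leaves.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i) and (ii) we may assume that $\lambda=0$ on $N$. For vector fields $w,w'$ on $\Sigma$, (\ref{D}) gives $D_{w'}w\equiv\nabla_{w'}w$ modulo $X$. Differentiating (\ref{om}), we get $(\nabla_{w'}\xi)(w)=\omega(w,w')$, which proves (i). In (ii), this formula and (\ref{om}) show that, at $x\in\Delta$, the kernel of $\omega$ contains the hyperplane $\R X\oplus T_x\Delta$ of $R_x$. Having even rank, $\omega$ vanishes at $x$, and hence everywhere in $N$.

Assertion (iii) is local and conformally invariant, so Remark~\ref{kob} lets us assume that $N\sm\Sigma$ is totally geodesic. Its nullspace distribution is then parallel along it, and (iii) follows.
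\end{proof}

\section{A criterion for equivalence of two-jets}\label{ce}

Let $x,y\in Z$. As in \cite{D2}, the $1$-jets of $v$ at $x$ and $y$ are \emph{conformally equivalent} if a nonzero multiple of a linear isometry $T_xM\to T_yM$ conjugates $B_x$ to $B_y$. For the $2$-jets, one requires a local diffeomorphism $F$ with $F(x)=y$ which takes the first $2$-jet to the second, and for which $F^*g$ agrees to first order at $x$ with some $e^{2\tau}g$. The second condition implies the first, by means of $dF_x$.

\begin{lemma}\label{jet}
If there is a linear isometry $\Phi:\T_x\to\T_y$ with $\Phi X=X$ and $\Phi K_x=K_y\Phi$, then the $2$-jets of $v$ at $x$ and $y$ are conformally equivalent.
\end{lemma}

\begin{proof}
Since $KX=-\lambda X$, we have $\lambda(x)=\lambda(y)$. As $\Phi$ preserves $X^\perp$, it acts on $w\in T_xM$ by $\Phi w=Lw+\theta(w)X$, with a linear isometry $L:T_xM\to T_yM$ and a covector $\theta$. By (\ref{Kl}), the equality $\Phi(K+\lambda)w=(K+\lambda)\Phi w$ amounts to
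\[
B_yL=LB_x,\qquad d\lambda_y\circ L=d\lambda_x-\theta\circ B_x.
\]
Choose $\hat g=e^{2\tau}g$ with $\tau(x)=0$ and $d\tau_x=-\theta$. Then $d\lambda_y\circ L=d\hat\lambda_x$, by (\ref{dl}). Let $F$ be the map given by $L$ in the normal coordinates of $\hat g$ at $x$ and of $g$ at $y$. It matches the $2$-jets of $v$, by the last clause of Lemma~\ref{normal}. It also matches the $1$-jets of the two metrics, which are constant to first order in these coordinates.
\end{proof}

\section{Jets of $v$ along a component of $Z$}\label{tj}

Put $\Sigma^*=\{x\in\Sigma:\xi_x\ne0\}$. By Proposition~\ref{xi}(ii), this set is either empty or open and dense in $\Sigma$.

\begin{theorem}\label{main}
Let $S$ be either $N\sm\Sigma$ or $\Sigma^*$. For $x\in S$ and $y\in N$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $y\in S$;
\item[\rm(b)] the $2$-jets of $v$ at $x$ and $y$ are conformally equivalent;
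\item[\rm(c)] the $1$-jets of $v$ at $x$ and $y$ are conformally equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
As $S$ is nonempty, $\lambda=0$ on $N$, and $E=\Ker K$.

Assume (a), and let $X'\in\T_x$ be the parallel translate of $X_y$ along a curve in $N$. By Lemmas~\ref{par} and~\ref{jet}, (b) will follow once we find an isometry of $\T_x$ which commutes with $K$ and sends $X$ to $X'$. As in the classical proofs of Witt's theorem, we use at most two reflections or transvections.

If $S=N\sm\Sigma$, then $X,X'$ are null vectors in $E\sm E^\perp$, by Lemma~\ref{E}(b). When $\ip X{X'}\ne0$, the reflection along the non-null vector $X-X'\in\Ker K$ is as required. When $\ip X{X'}=0$, choose $X''\in E$ orthogonal to neither $X$ nor $X'$. Adding a multiple of $X$ makes $X''$ null without changing its inner products with $X$ and $X'$. Two reflections now take $X$ to $X''$, and $X''$ to $X'$.

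If $S=\Sigma^*$, then $X,X'\in R\sm\Ker\omega$, by (\ref{om}). When $\omega(X',X)\ne0$, write $m=X'-X=Kc$ and set
\[
Qz=\ip cz\,m-\ip mz\,c\qquad\text{for }z\in\T_x.
\]
Then $Q$ is skew-adjoint, and $KQz=-\ip mz\,m=QKz$. For $z\in R$ we have $Qz=\omega(m,z)m$, so that $Qm=0$ and $QX=\omega(X',X)m$. The isometry $\exp[Q/\omega(X',X)]$ thus commutes with $K$ and sends $X$ to $X'$. When $\omega(X',X)=0$, we apply this twice, passing through any $X''\in R$ which is $\omega$-orthogonal to neither $X$ nor $X'$.

We already know that (b) implies (c). Assume (c). By Theorem~\ref{str}(v), $x$ and $y$ lie both in $N\sm\Sigma$ or both in $\Sigma$, and only the second case needs attention. At any point of $\Sigma$ we have $\Ker B=\R u\oplus H$, with $u$ as in Section~\ref{is}. Where $\xi=0$, the nullspace of $g$ on $\Ker B$ contains $T\Sigma$. Where $\xi\ne0$, a vector of this nullspace, being orthogonal to $T\Sigma$, has no $u$ component. The nullspace is then $H\cap H^\perp\cap u^\perp=\Ker\xi$, of dimension $\dim\Sigma-1$. By (c), the nullspaces at $x$ and $y$ have equal dimensions, and so $y\in\Sigma^*$.
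\end{proof}

We end by showing that $\Sigma^*$ can be a nonempty proper subset of a connected $\Sigma$.

\begin{example}\label{ex}
Give $\R^5$, with coordinates $x_1,x_2,y_1,y_2,z$, the flat metric whose quadratic form is $q=2x_1y_1+2x_2y_2+z^2$. With $e$ denoting the radial field,
\[
v=y_2\,\partial_{x_1}-y_1\,\partial_{x_2}+2z\,e-q\,\partial_z
\]
is conformal, and $\lambda=2z$. At a zero with $z\ne0$, the first four components of $v$ would force $y_i=x_i=0$, leaving $v=z^2\partial_z\ne0$. It follows that $Z$ is the plane $y_1=y_2=z=0$. On this plane,
\[
B\partial_{x_i}=0,\qquad B\partial_{y_1}=-\partial_{x_2}-2x_1\partial_z,\qquad B\partial_{y_2}=\partial_{x_1}-2x_2\partial_z,\qquad B\partial_z=2e.
\]
The vector $u=x_2\partial_{y_1}-x_1\partial_{y_2}+\frac12\partial_z$ has $Bu=0$ and $d\lambda(u)=1$. Hence $\Sigma=Z$, and $\xi=x_2\,dx_1-x_1\,dx_2$ vanishes only at the origin. There $B^2=0$, whereas $B^2\partial_{y_i}=-4x_ie$ shows that $B^2\ne0$ at every other zero. Thus $\xi$ is not identically zero, and yet even the linear conjugacy class of the $1$-jet of $v$ is not locally constant along $\Sigma$.
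\end{example}

\end{document}
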